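\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\price}{\mu_{\F}(P)}
\newcommand{\opt}{\mu_{\mathrm{opt}}(P,k)}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\Ex}[1]{\mathbf{E}\left[ #1 \right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[ #1 \right]}
\newcommand{\PowerFlat}{\textsf{PowerFlat}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Low Rank Approximation in Linear Time by the Power Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an $n\times d$ matrix. Multiply $k$ Gaussian vectors by $M^TM$ repeatedly, $O(\eps^{-1}\log(k/\delta))$ times, and project the rows of $M$ onto their span. We prove that, with probability at least $1-\delta$, the squared Frobenius error is at most $1+\eps$ times that of the best approximation of rank $k$.

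This gives Har-Peled's theorem on low rank approximation in linear time, with a better running time. The algorithm is one loop of matrix products and computes no singular value decomposition. The proof consists of Jensen's inequality, a dimension count, and one integral.
\end{abstract}

\section{Introduction}

Given a matrix $M$ with $n$ rows and $d$ columns, we look for a matrix $B$ of rank at most $k$ for which $\norm{M-B}_F^2$ is within a factor $1+\eps$ of the minimum. Geometrically, the rows of $M$ are $n$ points in $\R^d$, and we look for a $k$-dimensional subspace that nearly minimizes the sum of their squared distances to it.

The singular value decomposition (SVD) gives the optimum, but costs cubic time on a square matrix. Har-Peled \cite[Theorem~4.1]{Har14} proved that an approximation needs only time linear in the input size $\N=nd$. Precisely, if $k^2\log(k/\delta)\le d$, then a $(1+\eps)$-approximate subspace can be found, with probability at least $1-\delta$, in time
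\begin{equation}\label{eq:old}
O\Bigl(\N k\,(\eps^{-1}+k)\log\frac{k}{\eps\delta}\Bigr).
\end{equation}
The purpose of this paper is to give a simpler proof of this result.

\paragraph{Previous work.}
Frieze, Kannan and Vempala \cite{FKV04} obtained an additive error by sampling rows, and Deshpande \textit{et al.}\ \cite{DRVW06} reduced that error by adaptive sampling. Har-Peled's proof combines the adaptive sampling theorem with $\eps$-nets, John's ellipsoid and a recursion on outliers. Multiplicative approximations were also obtained in 2006 by Deshpande and Vempala \cite{DV06} and by Sarl\'os \cite{Sar06}. Faster sketches followed \cite{CW13}.

The shortest proofs of the theorem that we know are the following two.
\begin{itemize}
\item \emph{Gaussian sketching} \cite{HMT11,BDM14} (see \cite{EW26} for sharp bounds) takes $O(k/\eps)$ random combinations of the rows. Its analysis uses a structural error bound and the mean of an inverse Wishart matrix. The sketch has too large a dimension, so the best $k$-dimensional subspace inside it has to be extracted by an SVD. Confidence $1-\delta$ then needs repetition or separate tail bounds.
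\item \emph{Frequent Directions} \cite{Lib13,GP14,GLPW16} keeps a buffer of $O(k/\eps)$ rows, and shrinks it using an SVD whenever it fills up. Liberty \cite{Lib22} bounds the resulting error in $M^TM$ in a few lines. A second argument converts this into a bound on the error of the projection. The method is deterministic and takes $O(\N k/\eps)$ time, a logarithmic factor less than ours.
\end{itemize}
Both arguments are short, but both are reductions to smaller instances of the same problem, which are passed to an exact SVD solver. An exact SVD cannot be computed by finitely many arithmetic operations and radicals. So this solver must be assumed as a primitive, or else replaced by an iterative method with its own convergence and error analysis.

The power method needs no such solver. It was considered in \cite{Har14} and set aside, because the known bounds on its number of iterations grow logarithmically with the size of the matrix. The later gap-free analyses \cite{RST09,HMT11,MM15} retain this factor. In particular, Musco and Musco \cite{MM15} show that with $k$ starting vectors, $O(\eps^{-1}\log d)$ iterations suffice. For $k=1$, Bakshi and Narayanan \cite{BN23} remove the dependence on the dimension for a Krylov method. They also show that it cannot be removed if the error is measured in the spectral norm.

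\paragraph{Our Results.}
We show that the plain power method, with exactly $k$ starting vectors, already runs in linear time. It finds a $(1+\eps)$-approximation, with probability at least $1-\delta$, in time
\[
O\Bigl(\N k\,\eps^{-1}\log\frac{k}{\delta}\Bigr);
\]
see Theorem~\ref{thm:main}. This is within \eqref{eq:old}, and the assumption $k^2\log(k/\delta)\le d$ is not needed. Thus we obtain the whole guarantee of Har-Peled's theorem, with this algorithm in place of his. There is no oversampling, no extraction of a smaller subspace, no repetition and no SVD solver, so none of these has to be analyzed. The proof relies on none of the results above.

The idea is to take a root before summing rather than after. The usual analysis of $q$ iterations bounds the largest squared singular value of the error by the $(2q)$th root of a sum, which has one term for each discarded eigenvalue of $M^TM$. This costs a factor $d^{1/(2q)}$. We instead bound the total squared error by the sum of the $(2q)$th roots of the terms (Lemma~\ref{lem:price}). Each discarded eigenvalue is then multiplied by its own random factor, whose distribution does not depend on $n$ or $d$ (Lemma~\ref{lem:start}).

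The ingredients are standard. Jensen's inequality is used to undo the powering, for the spectral norm, in \cite[Proposition~8.6]{HMT11}, in a line of analysis that began with \cite{RST09}. The projection $Z$ of Section~\ref{sec:start} underlies the structural bounds of \cite{BMD09,HMT11}. The proof of Lemma~\ref{lem:price} uses the classical interlacing and majorization arguments \cite{Bha97}. Townsend and Wang \cite{TW26} also treat the discarded directions one at a time, in an analysis of sketching. We are not aware of an earlier statement of Lemma~\ref{lem:price}, or of the iteration bound that follows from it.

\section{Preliminaries}

\subsection{Notations}

Let $P$ be the multiset of the $n$ rows of $M$, and let $1\le k\le\min(n,d)$. Following \cite{Har14}, a \emph{flat} is a linear subspace of $\R^d$, and a \emph{$k$-flat} is a flat of dimension $k$. The \emph{price} $\price$ of a flat $\F$ is the sum of the squared distances from the points of $P$ to $\F$. The least price of a $k$-flat is $\opt$. An operation on real numbers takes unit time, and so does drawing a standard Gaussian.

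Let $C=M^TM$. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_d\ge0$, with orthonormal eigenvectors $v_1,\dots,v_d$. These appear only in the analysis. If $u_1,\dots,u_m$ is any orthonormal basis of $\F^\perp$, then
\begin{equation}\label{eq:price}
\price=\sum_{p\in P}\sum_{i=1}^m\ip{p}{u_i}^2=\sum_{i=1}^m\ip{u_i}{Cu_i}.
\end{equation}
For a $k$-flat this is a combination of the $\lambda_j$ whose coefficients $\sum_i\ip{u_i}{v_j}^2$ lie in $[0,1]$ and add up to $d-k$. Hence the span of $v_1,\dots,v_k$ is optimal, and we have the familiar formula $\opt=\sum_{j>k}\lambda_j$.

We use Jensen's inequality in the following form. If $H$ is positive semidefinite, $x$ is a unit vector and $q\ge1$ is an integer, then
\begin{equation}\label{eq:jensen}
\ip{x}{Hx}\le\norm{H^qx}^{1/q}.
\end{equation}
Indeed, in an eigenbasis of $H$, with eigenvalues $h_i$, this says that $\bigl(\sum_i x_i^2h_i\bigr)^{2q}\le\sum_i x_i^2h_i^{2q}$.

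\subsection{The price after $q$ iterations}

\begin{lemma}\label{lem:price}
Let $G$ be a $d\times k$ matrix, let $q\ge 1$ be an integer, and let $\F$ be the span of the columns of $C^qG$. Let $Z$ be a $d\times d$ matrix such that $Zx=x$ whenever $G^Tx=0$. Then
\[
\price\le\sum_{j=1}^d\lambda_j\norm{Zv_j}^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the positive semidefinite $(2q)$th root of $(ZC^q)^T(ZC^q)$, so that $\norm{H^qx}=\norm{ZC^qx}$ for all $x$. If $u\in\F^\perp$ then $G^TC^qu=0$, so $Z$ fixes $C^qu$, and therefore $\norm{C^qu}=\norm{H^qu}$.

Let $h_1\ge\dots\ge h_d$ be the eigenvalues of $H$. Choose an orthonormal basis $u_m,u_{m-1},\dots,u_1$ of $\F^\perp$, in this order, with $u_i$ orthogonal to the first $i-1$ eigenvectors of $H$. This is possible, as $u_i$ has to satisfy $(m-i)+(i-1)<m$ orthogonality conditions in a space of dimension $m$. Then $\norm{C^qu_i}=\norm{H^qu_i}\le h_i^q$. By \eqref{eq:price}, and by \eqref{eq:jensen} applied first to $C$ and then to $H$,
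\[
\price\le\sum_{i=1}^m\norm{C^qu_i}^{1/q}\le\sum_{i=1}^m h_i\le\tr H=\sum_{j=1}^d\ip{v_j}{Hv_j}\le\sum_{j=1}^d\norm{H^qv_j}^{1/q}.
\]
Finally, $\norm{H^qv_j}=\norm{ZC^qv_j}=\lambda_j^q\norm{Zv_j}$.
\end{proof}

\section{A lemma on the random start}\label{sec:start}

For a random $G$, we can choose $Z$ so that the first $k$ terms in Lemma~\ref{lem:price} vanish and the others stay under control. Let $V$ be the matrix with columns $v_1,\dots,v_k$, and set
\[
Z=I-V(G^TV)^{-1}G^T.
\]
Provided that the inverse exists, $Zx=x$ whenever $G^Tx=0$, and $ZV=0$.

\begin{lemma}\label{lem:start}
Let $G$ be a $d\times k$ matrix of independent standard Gaussians. Then $G^TV$ is invertible almost surely, and $\Ex{\norm{Zv_j}^{1/2}}\le3k$ for every $j>k$.
\end{lemma}

\begin{proof}
Since $v_1,\dots,v_d$ are orthonormal, the vectors $g_i=G^Tv_i$ are independent standard Gaussian vectors in $\R^k$. So the columns $g_1,\dots,g_k$ of $G^TV$ are almost surely a basis. Fix $j>k$ and write $g_j=\sum_{i\le k}t_ig_i$. Then $Zv_j=v_j-\sum_{i\le k}t_iv_i$.

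Fix $i\le k$, condition on the $k-1$ basis vectors other than $g_i$, and let $a\in\R^k$ be a unit vector orthogonal to them. Then $t_i=\ip{a}{g_j}/\ip{a}{g_i}$ is a ratio of two independent standard Gaussians. That is, $t_i$ has the Cauchy distribution, and
\[
\Ex{|t_i|^{1/2}}=\frac2\pi\int_0^\infty\frac{\sqrt t}{1+t^2}\,dt=\sqrt2 .
\]
As $\norm{Zv_j}^{1/2}\le1+\sum_{i\le k}|t_i|^{1/2}$, its expectation is at most $1+\sqrt2\,k\le3k$.
\end{proof}

\section{The algorithm}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.8\linewidth}
\PowerFlat$(M,k,\delta,\eps)$\\[2pt]
\hspace*{1.5em}$Y\leftarrow$ a $d\times k$ matrix $G$ of independent standard Gaussians\\
\hspace*{1.5em}\textbf{repeat} $q=\lceil(4/\eps)\ln(3k/\delta)\rceil$ \textbf{times}:\quad $Y\leftarrow M^T(MY)$\\
\hspace*{1.5em}\textbf{return} the span $\F$ of the columns of $Y$
\end{minipage}}
\caption{The power method. If $\dim\F<k$, extend $\F$ to a $k$-flat; this cannot increase its price.}
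\label{fig:alg}
\end{figure}

The algorithm, shown in Figure~\ref{fig:alg}, is the classical one.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in $\R^d$, given as the rows of $M$, and let $0<\eps\le1$ and $0<\delta\le1/2$. The algorithm \PowerFlat{} runs in $O(\N k\,\eps^{-1}\log(k/\delta))$ time, where $\N=nd$. With probability at least $1-\delta$, it returns a $k$-flat of price at most $(1+\eps)\,\opt$.
\end{theorem}

\begin{proof}
At the end of the loop $Y=C^qG$. Since $ZV=0$, Lemma~\ref{lem:price} gives, almost surely,
\[
\price\le\sum_{j>k}\lambda_j\norm{Zv_j}^{1/q}.
\]
If $\opt=0$, the right side is zero and $\F$ is optimal. Otherwise the weights $\lambda_j/\opt$, for $j>k$, add up to one. As $q\ge2$, the function $x^{q/2}$ is convex, so by Lemma~\ref{lem:start},
\[
\Ex{\Bigl(\frac{\price}{\opt}\Bigr)^{q/2}}\le\sum_{j>k}\frac{\lambda_j}{\opt}\,\Ex{\norm{Zv_j}^{1/2}}\le3k.
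\]
By Markov's inequality, and since $1+\eps\ge e^{\eps/2}$,
\[
\Prob{\price>(1+\eps)\,\opt}\le3k(1+\eps)^{-q/2}\le3k\,e^{-\eps q/4}\le\delta.
\]

Each of the $q$ iterations takes $O(\N k)$ time. To get an orthonormal basis of the output, run Gram--Schmidt on the columns of $Y$, followed if necessary by the first $k$ standard unit vectors, until $k$ vectors are found. This takes $O(dk^2)=O(\N k)$ time.
\end{proof}

\begin{remark}
Let $Q$ be the $d\times k$ matrix of this basis. Then $B=(MQ)Q^T$ has rank at most $k$ and is computed in $O(\N k)$ time. Its error $\norm{M-B}_F^2$ is the price of the output, which gives the matrix form of the theorem. Also, $M^TMY=\sum_{p\in P}p\,(p^TY)$, so an iteration is a single pass over the points using $O(dk)$ memory. The number of passes does not depend on $n$ or $d$.
\end{remark}

\begin{remark}
The number of iterations is tight for this algorithm, up to a constant factor. Take $d=k+1$, $\lambda_1=\dots=\lambda_k=1+2\eps$ and $\lambda_{k+1}=1$, so that the optimal price is $1$. The vector $z=Zv_{k+1}=v_{k+1}-\sum_{i\le k}t_iv_i$ is orthogonal to the columns of $G$, so $C^{-q}z$ is normal to $\F$. By \eqref{eq:price},
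\[
\price=1+2\eps\,\frac{\rho^2}{1+\rho^2},\qquad\text{where }\rho=\frac{\norm{t}}{(1+2\eps)^{q}}.
\]
Thus the algorithm fails exactly when $\norm{t}>(1+2\eps)^q$. The line spanned by $z$ is uniformly random, so $\norm{t}$ is distributed as $\norm{g}/|g_0|$ for a standard Gaussian vector $(g_0,g)\in\R\times\R^k$. Hence $\Prob{\norm{t}>s}=\Omega(\min(1,\sqrt k/s))$. For $\delta$ below an absolute constant, confidence $1-\delta$ therefore requires $q=\Omega(\eps^{-1}\log(k/\delta))$.
\end{remark}

\section{Conclusions}

For the Frobenius norm, the logarithm of the dimension in the running time of the power method came from the analysis. Charging the error to each discarded eigenvalue separately removes it, and the textbook algorithm then proves that low rank approximation takes linear time.

Block Krylov methods need only $O(\eps^{-1/2}\log d)$ iterations \cite{MM15}. It would be interesting to know whether an equally short argument replaces $\log d$ by $\log(k/\delta)$ there. Ours does not apply as it stands, since \eqref{eq:jensen} depends on the convexity of $x^{2q}$, which squared Chebyshev polynomials lack.

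\end{document}
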